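\documentclass[12pt,leqno]{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\qed}{\hfill$\blacksquare$}
\newenvironment{proof}{\par\smallskip\noindent{\bf Proof.}}{\qed\par\medskip}
\newcommand{\Zset}{\mathbb{Z}}

\begin{document}

\begin{center}
{\Large\bf Growing an $A_2$-crystal from its source}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\bf Abstract.}
We give a short proof of the theorem of Danilov, Karzanov and Koshevoy
that every connected regular $A_2$-crystal is glued from copies of two
triangular half-grids. A vertex with no incoming edges is found first, by
minimizing a sum of two path lengths. Explicit formulas starting at this
vertex then give the required isomorphism.
\end{quote}

\section{Introduction}\label{sec:intr}

Kashiwara's crystals~\cite{kas-90,kas-95} are edge-colored digraphs that
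serve as combinatorial models of representations. For simply-laced Lie
algebras, Stembridge~\cite{ste-03} described the crystals of highest weight
representations by local axioms. Each axiom involves at most two colors,
and the essential case is that of the algebra $sl_3$, of type $A_2$.

Danilov, Karzanov and Koshevoy~\cite{DKK} determined all connected digraphs
obeying the axioms of this type, which they named {\em RC-graphs}. Their
structural theorem states that an RC-graph is glued from copies of two
triangular half-grids, called {\em sails}. It assumes neither finiteness
nor the existence of a vertex without incoming edges. In this respect it
goes beyond Stembridge's uniqueness theorem~\cite[Proposition~1.4]{ste-03},
which concerns graphs generated from one highest vertex; indeed, it is used
in~\cite{cross} to show that such a vertex always exists in type $A_n$.
The proof in~\cite{DKK}, the only direct one we know, begins in the
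interior of the graph. It takes a maximal sail around each so-called
critical vertex and then works out how all these sails are situated
relative to one another. The source of the graph emerges at the very end.

The purpose of this note is to show that most of this work disappears if
the source is found first, which takes only a few lines. Starting there,
we write down a map from the glued sails to the given graph. It sends
maximal monochromatic paths onto maximal monochromatic paths, and its
bijectivity follows at once. Maximal sails and critical vertices play no
role in the argument, and no outside result is used. Two steps, Claims~1
and~4 below, are taken from~\cite{DKK} and are proved here in full;
Remark~1 compares the two proofs in detail.

Section~\ref{sec:cryst} recalls the axioms. In Section~\ref{sec:theo} we
describe the gluing, prove the theorem, and close with some remarks.

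\section{RC-graphs}\label{sec:cryst}

We follow the terminology of~\cite{DKK}. Let $K=(V,E_1,E_2)$ be a
nonempty, weakly connected, possibly infinite digraph whose edges are
divided into {\em $1$-edges} and {\em $2$-edges}. Throughout, $i$ denotes
one of the two colors and $j$ the other. The digraph $K$ is an
{\em RC-graph} if it obeys the following four axioms.

\begin{itemize}
\item[(A1)] For each $i$, all components of $(V,E_i)$ are finite simple
directed paths, possibly with no edges.
\end{itemize}

These paths are the {\em $i$-lines}. Let $t_i(v)$ and $h_i(v)$ count the
edges before and after $v$, respectively, on the $i$-line through $v$, and
put
\[
\tau(v):=(t_1(v),h_1(v),t_2(v),h_2(v)).
\]
We write $v=F_i(u)$ when $(u,v)$ is an $i$-edge. Thus $F_i$ is an
injective partial operator. An equality between expressions in $F_1,F_2$
includes the assertion that both sides are defined.

\begin{itemize}
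\item[(A2)] Each $i$-edge $(u,v)$ has a {\em label} $\ell\in\{0,1\}$ such
that
\begin{equation}\label{eq:label}
t_j(v)=t_j(u)-1+\ell,\qquad h_j(v)=h_j(u)+\ell .
\end{equation}
On every line, the edges labeled 0 precede those labeled 1.
\end{itemize}

(The vertex of a line that separates the two groups of edges is called
{\em critical}.) By~\eqref{eq:label}, the function $t_j$ never increases
along an $i$-edge, and it stays the same exactly when the label is 1.

\begin{itemize}
\item[(A3)] (a) If two edges leave a vertex $u$ and one of them is labeled
0, then the other is labeled 1, and $F_1F_2(u)=F_2F_1(u)$.

(b) If two edges enter a vertex $v$ and one of them is labeled 1, then the
other is labeled 0, and $F_1^{-1}F_2^{-1}(v)=F_2^{-1}F_1^{-1}(v)$.

\item[(A4)] (i) If two edges labeled 1 leave $u$, then
$F_1F_2^2F_1(u)=F_2F_1^2F_2(u)$.

(ii) If two edges labeled 0 enter $v$, then
$F_1^{-1}F_2^{-2}F_1^{-1}(v)=F_2^{-1}F_1^{-2}F_2^{-1}(v)$.
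\end{itemize}

The axioms are invariant under exchanging the colors. They are also
invariant under reversing all edges, which exchanges $t_i$ with $h_i$,
label 0 with label 1, and the two parts of each of (A3) and (A4).

\section{Structural theorem}\label{sec:theo}

Let $a,b\in\Zset_+=\{0,1,2,\ldots\}$. The {\em left sail} $K(a,0)$ has as
vertices the integer points $(p,q)$ with $0\le p\le q\le a$, and the
{\em right sail} $K(0,b)$ those with $0\le q\le p\le b$. In both, a 1-edge
increases $p$ by one and a 2-edge increases $q$ by one; all such edges
between vertices of the sail are present.

Take disjoint copies $L_0,\ldots,L_b$ of $K(a,0)$ and $R_0,\ldots,R_a$ of
$K(0,b)$. For all $0\le m\le a$ and $0\le n\le b$, identify the vertex
$(m,m)$ of $L_n$ with the vertex $(n,n)$ of $R_m$, and call the resulting
vertex $d_{mn}$. This gives the {\em diagonal-product}
$M=K(a,0)\bowtie K(0,b)$. Every row and every column of a sail has one end
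on the diagonal, so the lines of $M$ are as follows.

\begin{itemize}
\item[($*$)] Each line of $M$ contains exactly one of the vertices
$d_{mn}$. The 1-line through $d_{mn}$ arrives there along $m$ edges of
$L_n$ and continues along $b-n$ edges of $R_m$. The 2-line arrives along
$n$ edges of $R_m$ and continues along $a-m$ edges of $L_n$.
\end{itemize}

\begin{theorem}[{\cite[Theorem~3.1]{DKK}}]\label{tm:main}
For every RC-graph $K$ there are $a,b\in\Zset_+$ such that $K$ is
isomorphic, as a 2-colored digraph, to $K(a,0)\bowtie K(0,b)$. In
particular, RC-graphs are finite.
\end{theorem}

\noindent{\bf Proof of the theorem.}
We construct the isomorphism with the help of four claims. By a
{\em homomorphism} we mean a map of vertices that takes $i$-edges to
$i$-edges for $i=1,2$.

\medskip
\noindent{\bf Claim 1.} {\em An edge labeled 1 is followed by an edge of
the other color labeled 0. An edge labeled 0 is preceded by an edge of the
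other color labeled 1.}

\begin{proof}
Let $(u,v)$ be an $i$-edge labeled 1. Then $h_j(v)=h_j(u)+1>0$, so there
is a $j$-edge $(v,w)$, and $t_j(w)=t_j(v)+1=t_j(u)+1$. Suppose that
$(v,w)$ is labeled 1. Then $t_i(w)=t_i(v)>0$, so there is an $i$-edge
$(v',w)$. By (A3)(b), it is labeled 0 and $v'=F_j(u)$. Hence
$t_j(w)=t_j(v')-1=t_j(u)$, a contradiction. The second assertion follows
by reversing all edges.
\end{proof}

\noindent{\bf Claim 2.} {\em Some vertex $s$ of $K$ has no incoming
edges.}

\begin{proof}
Choose $s$ minimizing the nonnegative integer $t_1+t_2$.
By~\eqref{eq:label}, traversing an edge increases this sum by the label of
the edge. So an edge entering $s$ cannot be labeled 1. Nor can it be
labeled 0, since it would then be preceded by an edge labeled 1.
\end{proof}

The next claim grows a sail from a single vertex.

\medskip
\noindent{\bf Claim 3.} (i) {\em If $t_1(v)=0$ and $h_2(v)=a$, then
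$\lambda(p,q):=F_1^pF_2^q(v)$ defines a homomorphism $K(a,0)\to K$. The
images of 1-edges are labeled 0, those of 2-edges are labeled 1, and}
\[
\tau(\lambda(p,p))=\tau(v)+(p,0,0,-p).
\]
(ii) {\em If $t_2(v)=0$ and $h_1(v)=b$, then $\rho(p,q):=F_2^qF_1^p(v)$
defines a homomorphism $K(0,b)\to K$. The images of 1-edges are labeled 1,
those of 2-edges are labeled 0, and}
\[
\tau(\rho(q,q))=\tau(v)+(0,-q,q,0).
\]

\begin{proof}
Exchanging the colors turns (i) into (ii), so consider (i). We show by
induction on $p$ that the {\em column} $\lambda(p,p),\ldots,\lambda(p,a)$
exists and is a path of 2-edges on which $t_1$ is constantly $p$. This
holds for $p=0$, because $t_1$ never increases along 2-edges.

Suppose it holds for some $p<a$. Since $t_1$ is constant on column $p$,
the edges of this column are labeled 1. By Claim~1, a 1-edge labeled 0
leaves each $\lambda(p,q)$ with $p<q\le a$. Its head is $\lambda(p+1,q)$,
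where $t_1=p+1$. For $p<q<a$, axiom (A3)(a) at $\lambda(p,q)$ gives
$F_2(\lambda(p+1,q))=\lambda(p+1,q+1)$. This completes the induction and
also determines all the labels.

Finally, $\lambda(p+1,p+1)$ is reached from $\lambda(p,p)$ by a 2-edge
labeled 1 and then a 1-edge labeled 0. By~\eqref{eq:label}, these add
$(0,1,1,-1)$ and $(1,-1,-1,0)$ to $\tau$, which is $(1,0,0,-1)$ in total.
\end{proof}

The picture shows the map $\lambda$ for $a=2$, with the labels. The
1-edges are horizontal.
\[
\begin{array}{ccccc}
\lambda(0,2)&\xrightarrow{\ 0\ }&\lambda(1,2)&\xrightarrow{\ 0\ }&\lambda(2,2)\\[2pt]
{\scriptstyle 1}\big\uparrow&&{\scriptstyle 1}\big\uparrow&&\\[2pt]
\lambda(0,1)&\xrightarrow{\ 0\ }&\lambda(1,1)&&\\[2pt]
{\scriptstyle 1}\big\uparrow&&&&\\[2pt]
v&&&&
\end{array}
\]

Take $s$ as in Claim~2, define $a,b$ by $\tau(s)=(0,b,0,a)$, and let
$M:=K(a,0)\bowtie K(0,b)$. Both parts of Claim~3 apply to $s$, giving maps
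$\lambda_0:L_0\to K$ and $\rho_0:R_0\to K$ with
\[
\tau(\rho_0(n,n))=(0,b-n,n,a),\qquad \tau(\lambda_0(m,m))=(m,b,0,a-m).
\]
Hence we may apply part (i) to each $\rho_0(n,n)$ and part (ii) to each
$\lambda_0(m,m)$. We obtain homomorphisms $\lambda_n:L_n\to K$ for
$0\le n\le b$ and $\rho_m:R_m\to K$ for $0\le m\le a$, where
\begin{equation}\label{eq:tau}
\tau(\lambda_n(m,m))=(m,b-n,n,a-m).
\end{equation}

\noindent{\bf Claim 4.} {\em $\lambda_n(m,m)=\rho_m(n,n)$ for all
$0\le m\le a$ and $0\le n\le b$.}

\begin{proof}
If $m=0$ or $n=0$, this is true by construction. Otherwise use induction
on $m+n$, and put $u:=\lambda_{n-1}(m-1,m-1)=\rho_{m-1}(n-1,n-1)$. A step
along the diagonal is $F_1F_2$ in a left sail and $F_2F_1$ in a right one,
so the induction hypothesis gives
\begin{align*}
\lambda_n(m,m)&=F_1F_2(\rho_{m-1}(n,n))=F_1F_2^2F_1(u),\\
\rho_m(n,n)&=F_2F_1(\lambda_{n-1}(m,m))=F_2F_1^2F_2(u).
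\end{align*}
The 2-edge leaving $u$ comes from $L_{n-1}$, and the 1-edge leaving $u$
comes from $R_{m-1}$. Both are therefore labeled 1, and (A4)(i) shows that
the right-hand sides are equal.
\end{proof}

By Claim~4, the maps $\lambda_n$ and $\rho_m$ together form a homomorphism
$\varphi:M\to K$. Comparing ($*$) with~\eqref{eq:tau}, we see that the two
lines through $d_{mn}$ have as many edges before and after this vertex as
the corresponding lines through $\varphi(d_{mn})$. Thus $\varphi$ maps
{\em each line of $M$ bijectively onto a line of $K$}.

Consequently, every edge of $K$ incident with a vertex of $\varphi(M)$
belongs to $\varphi(M)$. Since $K$ is connected, $\varphi$ is surjective
on vertices and on edges. Moreover, by ($*$) and Claim~3, the image of the
1-line through $d_{mn}$ has $m$ edges labeled 0 and $b-n$ edges labeled 1.
So distinct 1-lines of $M$ go to distinct, hence disjoint, 1-lines of $K$.
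Therefore $\varphi$ is injective, and it is an isomorphism. \qed

\medskip
We recover the following consequence, also due to~\cite{DKK}.

\begin{corollary}\label{cor:source}
An RC-graph has exactly one vertex $s$ with no incoming edges, its
{\em source}. The numbers $a=h_2(s)$ and $b=h_1(s)$ determine the graph up
to isomorphism.
\end{corollary}

\begin{proof}
In a sail, every vertex off the diagonal has an incoming edge. By ($*$),
so does $d_{mn}$ unless $m=n=0$. The vertex $d_{00}$ has $t_1=t_2=0$,
$h_1=b$ and $h_2=a$.
\end{proof}

\noindent{\bf Remark 1.}
The sails and their coordinates come from~\cite{DKK}. Our Claim~1 is
Claim~1 of that paper, and Claim~4 uses the induction of its Claim~4. The
passage from one column to the next and the computation of lengths along a
diagonal also have counterparts there. The new points are Claim~2, the use
of the condition $t_1(v)=0$ to produce a whole sail together with its
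labels, and the final argument on lines. They make the following parts of
the original proof unnecessary:
\begin{itemize}
\item[(a)] a vertex is critical on its 1-line if and only if it is
critical on its 2-line (statement~(1) in~\cite{DKK});
\item[(b)] a largest left sail through a critical vertex contains, with
each of its vertices, the part of the 1-line before it and the part of the
2-line after it (Claims~2 and~3 there);
\item[(c)] this sail is unique and its diagonal consists of critical
vertices;
\item[(d)] the maximal sails of one kind are pairwise disjoint, and those
of both kinds together cover all edges;
\item[(e)] all maximal sails of one kind have the same size, and they meet
the sails of the other kind in matching positions (statements~(2) and~(3)
there, and the connectivity argument following them).
\end{itemize}
In the proof above we never have to check separately that a sail is
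embedded or maximal, or that two sails are disjoint. All of this follows
from the bijectivity of $\varphi$.

\medskip
\noindent{\bf Remark 2.}
Of axiom (A2) we used only~\eqref{eq:label}, and not the order of the
labels on a line. Axiom (A4)(ii) was not used either; its redundancy is
noted in~\cite[Remark~2]{DKK}.

\medskip
\noindent{\bf Remark 3.}
The converse of Theorem~\ref{tm:main} is not needed above, but it can be
read off from ($*$). The graph $M$ is connected, and the vertex $(p,q)$ of
$L_n$ has
\[
\tau=(p,\ b-n+q-p,\ n+q-p,\ a-q).
\]
So the 1-edges of left sails are labeled 0 and their 2-edges are labeled
1; by symmetry, the opposite holds in right sails. Together with ($*$),
this gives (A1) and (A2). The tail of an edge labeled 0 and the head of an
edge labeled 1 lie off the diagonals, hence in a single sail, where (A3)
is immediate. Two edges labeled 1 with a common tail lie in different
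sails. This tail is thus some $d_{mn}$ with $m<a$ and $n<b$, and both
sides of (A4)(i) equal $d_{m+1,n+1}$. The check of (A4)(ii) is the same
with the edges reversed.

\begin{thebibliography}{9}

\bibitem{DKK}
V.I.~Danilov, A.V.~Karzanov and G.A.~Koshevoy, Combinatorics of
$A_2$-crystals, arXiv:math/0604333 (2006); published as: Combinatorics of
regular $A_2$-crystals, {\sl J. Algebra} {\bf 310} (2007) 218--234.
Statement numbers refer to the arXiv text.

\bibitem{cross}
V.I.~Danilov, A.V.~Karzanov and G.A.~Koshevoy, The crossing model for
regular $A_n$-crystals, {\sl J. Algebra} {\bf 320} (2008) 3398--3424;
arXiv:math/0612360.

\bibitem{kas-90}
M.~Kashiwara, Crystalizing the $q$-analogue of universal enveloping
algebras, {\sl Comm. Math. Phys.} {\bf 133} (1990) 249--260.

\bibitem{kas-95}
M.~Kashiwara, On crystal bases, in: {\sl Representations of Groups (Banff,
1994)}, CMS Conf. Proc. {\bf 16}, Amer. Math. Soc., 1995, pp.~155--197.

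\bibitem{ste-03}
J.R.~Stembridge, A local characterization of simply-laced crystals,
{\sl Trans. Amer. Math. Soc.} {\bf 355} (2003) 4807--4823.

\end{thebibliography}

\end{document}
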